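\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[a4paper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}

\title{The Euler scheme for SDEs with fractional noise:\\ sharp rates and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler--Maruyama scheme for SDEs with additive fractional Brownian noise of Hurst parameter $H\in(0,1)$ and a drift of H\"older--Besov regularity $\alpha$. Let $\alpha_*=1-1/(2H)$. For $\alpha\in(\alpha_*,1]$ we obtain the strong rate $(1/2+\alpha H)\wedge1$ without any loss, including for distributional drifts, and we show that no method using $n$ linear functionals of the noise has worst-case error of smaller order than $n^{-1/2-\alpha H}$. For $\alpha=\alpha_*$ we prove strong well-posedness and convergence with a polynomial rate. When $H>1/2$ and $d\ge3$, the critical rate necessarily degenerates as the norm of the drift grows, and for every $\alpha<\alpha_*$ there is a time-independent drift for which the scheme does not converge in probability.
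\end{abstract}

\tableofcontents

\section{Introduction}

A differential equation with a non-Lipschitz vector field may become well-posed when it is forced by an irregular random path. A basic non-Markovian example is
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dB_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $B$ is a fractional Brownian motion with Hurst parameter $H\in(0,1)$. By Nualart and Ouknine \cite{NO} and Catellier and Gubinelli \cite{CG}, this equation is strongly well-posed when $b$ has H\"older--Besov regularity
\[
\alpha>\alpha_*:=1-\frac1{2H}.
\]
For $\alpha\in[0,1]$ in this range, Butkovsky, Dareiotis and Gerencs\'er \cite[Theorem 2.1]{BDG} proved that the Euler--Maruyama scheme with step $1/n$ has strong error $O(n^{-\gamma+\eps})$ for every $\eps>0$, where
\[
\gamma:=(1/2+\alpha H)\wedge1.
\]
They left the case $\alpha=\alpha_*$ open \cite[Remark 2.2]{BDG}.

Several parts of the picture have been filled in since. For $H=1/2$ and bounded measurable $b$ the rate is $1/2-\eps$ \cite{DGL}. For $H>1/2$ and Lipschitz $b$ the rate is exactly $1$; see Moritoki \cite{Mor} and the references there. For $\alpha_*<\alpha<0$, Gouden\`ege, Haress and Richard \cite{GHR} obtained the rate $1/(2(1-\alpha))-\eps$ for a tamed scheme. They also treated $\alpha=\alpha_*$ when $H<1/2$, under the additional assumption that $b\in\B^{\alpha_*+d/q}_{q,\infty}$ for some $q<\infty$. Lower bounds for arbitrary methods are available for H\"older drift with $H=1/2$ \cite{EMY}, and for smooth coefficients with $H>1/2$ \cite{Neu}. Below $\alpha_*$, Hess-Childs and Rowan \cite{HR} disproved pathwise uniqueness for \emph{time-dependent} drifts, while convergence in law is known for bounded drifts and $1/2<H<(1+\sqrt5)/4$ \cite{BLL}.

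This article treats the three regimes $\alpha>\alpha_*$, $\alpha=\alpha_*$ and $\alpha<\alpha_*$. The precise statements are in Section~\ref{S:main}; informally they are as follows.

a) For every $H$ and every $\alpha\in(\alpha_*,1]$ the error is $O(n^{-\gamma})$, with neither an $\eps$ nor a logarithm. For negative $\alpha$ we truncate the drift at frequency $n^H$, and the exponent $\gamma$ is then strictly larger than that of \cite{GHR}. If $\alpha H\le1/2$, no method using $n$ linear functionals of $B$ has a better worst-case order.

b) For every $H$ and $\alpha=\alpha_*$, the equation is strongly well-posed and the scheme converges at a polynomial rate. No further assumption on $b$ is needed. For $H=1/2$ this covers all drifts in $\B^0_{\infty,\infty}$. One might expect the rate $\gamma=H$ here. We prove the rate $H-\eps$ on the closure of the smooth drifts, and we disprove it on large balls of $\C^{\alpha_*}$ when $H>1/2$ and $d\ge3$.

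c) For $H>1/2$, $d\ge3$ and $\alpha<\alpha_*$, both convergence in probability and pathwise uniqueness fail for some time-independent $b\in\C^\alpha$. So for such $H$ and $d$, the scheme converges in probability for all $b\in\C^\alpha$ \emph{if and only if} $\alpha\ge\alpha_*$.

Let us comment on the tools. As in \cite{BDG}, we split the error into a quadrature part and a stability part and use the ideas of L\^e's stochastic sewing lemma \cite{Le}. In place of Girsanov's theorem we freeze the drift at its conditional expectation, as in \cite{Ger,GG}. The main new ingredient is an almost orthogonality estimate between the Littlewood--Paley blocks of $\nabla b$ along the solution (Lemma~\ref{L:orth}). It leads to an argument of Yudovich type \cite{Yud}; other logarithmic Gronwall arguments for critical equations appear in \cite{ABLM,GHR}. Our counterexamples use random shear flows acting one after another, with a cascade of scales in c). This mechanism is inspired by \cite{HR}. To make the drift autonomous, we use the position of the noise as a clock.

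Section~\ref{S:main} states the results, and Section~\ref{S:prelim} contains an outline and the auxiliary estimates. The upper bounds are proved in Section~\ref{S:upper} and the negative results in Section~\ref{S:lower}.

\section{Main results}\label{S:main}

We first fix the notation. Let $(\Omega,\F,(\F_t)_{t\in\R},\P)$ satisfy the usual conditions. Let $W$ be a two-sided $d$-dimensional Brownian motion whose increment $W_t-W_s$, $s\le t$, is $\F_t$-measurable and independent of $\F_s$. The filtration may be larger than that of $W$. For $t\in[0,1]$ put
\[
B_t=\int_{-\infty}^0\big((t-u)^{H-1/2}-(-u)^{H-1/2}\big)\,dW_u+\int_0^t(t-u)^{H-1/2}\,dW_u .
\]
We write $\E^s=\E[\,\cdot\,|\F_s]$, $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, and
\[
\|\xi\|_{p|s}=\big\|(\E^s|\xi|^p)^{1/p}\big\|_{L_\infty(\Omega)},\quad
[Z]_p=\sup_{0\le s<t\le1}\frac{\|Z_t-Z_s\|_p}{(t-s)^{1/2}},\quad
\|Z\|_{\mathscr C_p}=\|Z_0\|_p+[Z]_p .
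\]
Matrices and tensors carry the Euclidean norm.

For $\alpha\in(0,1]$, $\C^\alpha$ is the space of bounded $\alpha$-H\"older functions. The space $\C^0$ consists of all bounded Borel functions. Fix a smooth radial $\chi$ that equals $1$ on $\{|\xi|\le1\}$ and $0$ on $\{|\xi|\ge2\}$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\cdot)$, and set $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. The norm of $\B^\alpha=\B^\alpha_{\infty,\infty}$ is $\sup_j2^{j\alpha}\|\Delta_jf\|_\infty$. We work in one of two settings:
\begin{itemize}
\item[(F)] $\alpha\in[0,1]$, $b\in\C^\alpha$, and $b^n=b$;
\item[(D)] $\alpha\le0$, $b\in\B^\alpha$, and $b^n=S_{j(n)}b$, where $j(n)=\lfloor H\log_2n\rfloor$.
\end{itemize}
In each setting $\|b\|$ denotes the corresponding norm. With $\kappa_n(r)=\lfloor nr\rfloor/n$, the scheme is
\begin{equation}\label{euler}
X^n_t=x^n_0+\int_0^tb^n(X^n_{\kappa_n(r)})\,dr+B_t,\qquad t\in[0,1].
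\end{equation}

A continuous adapted process $X=B+\varphi$, with $\varphi_0$ deterministic and $\varphi_t\in L_2(\Omega)$, is called \emph{$K$-admissible} if
\begin{equation}\label{adm}
\|\varphi_t-\E^s\varphi_t\|_{2|s}\le K(t-s)^{H+1/2},\qquad0\le s\le t\le1,
\end{equation}
and \emph{admissible} if this holds for some $K$. In setting (F), a solution of \eqref{sde} is any continuous adapted process satisfying the integral equation. In setting (D), as in \cite{GG,GHR}, it is defined by approximation within a regularity class: it is an admissible $X$ with $X_t=x_0+\mathcal I_t(X)+B_t$, where
\[
\mathcal I_t(X)=\lim_{J\to\infty}\int_0^tS_Jb(X_r)\,dr\quad\text{in }L_2(\Omega).
\]
For $\alpha\ge\alpha_*$ we shall see that this limit exists for every admissible $X$, and that the two notions of solution agree in setting (F).

\textbf{Convention on constants.} The letters $N$ and $c$ denote large and small positive constants that may change at each occurrence. They may depend on $p,d,H,\alpha,\|b\|$ and on the admissibility constant $K$, unless we say otherwise. They never depend on $n$, on times, or on frequencies.

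\subsection{Above the critical exponent}

\begin{theorem}\label{T:sub}
Assume \textup{(F)} or \textup{(D)} with $\alpha>\alpha_*$, and let $p\ge2$. Let $X$ be the unique solution of \eqref{sde}. Then for all $n\in\mathbb N$
\[
\|X-X^n\|_{\mathscr C_p}\le N|x_0-x^n_0|+Nn^{-\gamma},\qquad N=N(p,d,H,\alpha,\|b\|).
\]
\end{theorem}

\begin{theorem}\label{T:info}
Let $\alpha\in(\alpha_*,1]$ and $x_0=0$. There is $c=c(d,H,\alpha)>0$ with the following property. For every $n$, and all $\zeta_1,\dots,\zeta_n$ in the closed linear span of the coordinates of $B$, there is a smooth $b$ with $\|b\|\le1$ such that
\[
\|X_1-g(\zeta_1,\dots,\zeta_n)\|_2\ge c\,n^{-1/2-\alpha H}\qquad\text{for all Borel }g\colon\R^n\to\R^d.
\]
\end{theorem}

\begin{remark}\label{R:sup}
For continuous $Z$ and $p>2$, Kolmogorov's theorem gives $\|\sup_t|Z_t|\|_p\le N\|Z\|_{\mathscr C_p}$. So our upper bounds also hold with the supremum in time inside the norm. The variable $X^n_1$ uses $dn$ values of the noise. Hence the scheme is order optimal among the methods of Theorem~\ref{T:info} whenever $\alpha H\le1/2$. The ceiling $\gamma\le1$ is a feature of the scheme. Indeed, let $d\ge2$, $x_0=x_0^n=0$ and $b(x)=\cos(x^1)e_2$. Then the second coordinate of $n\E(X_1-X^n_1)$ tends to $(\E\cos B^1_1-1)/2\ne0$.
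\end{remark}

\subsection{At the critical exponent}

\begin{theorem}\label{T:crit}
Assume \textup{(F)} or \textup{(D)} with $\alpha=\alpha_*$. Then \eqref{sde} has a unique solution $X$, and $X$ is adapted to the completed filtration of $B$. Let $p\ge2$, and let $\lambda>0$ and $j_0\ge0$ be such that
\begin{equation}\label{lambda}
2^{j\alpha}\|\Delta_jb\|_\infty\le\lambda\qquad\text{for all }j>j_0 .
\end{equation}
Then, whenever $|x_0-x^n_0|\le1$,
\[
\|X-X^n\|_{\mathscr C_p}\le N\big(|x_0-x^n_0|+n^{-H}\big)^{\exp(-M\lambda)},
\]
where $M=M(p,d,H,\|b\|)$ and $N=N(p,d,H,\|b\|,\lambda,j_0)$.
\end{theorem}

Condition \eqref{lambda} always holds with $j_0=0$ and $\lambda=\|b\|_{\B^\alpha}$. This gives a polynomial rate that is uniform on balls. If $2^{j\alpha}\|\Delta_jb\|_\infty\to0$, then $\lambda$ is arbitrarily small and the rate is $H-\eps$ for every $\eps>0$. By the next theorem, no positive rate is common to all balls.

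\begin{theorem}\label{T:degen}
Let $H>1/2$, $d\ge3$ and $x_0=x_0^n=0$. For every $\eta>0$ there is $L<\infty$ such that, for all sufficiently large $n$, some smooth $b$ with $\|b\|_{\C^{\alpha_*}}\le L$ satisfies
\[
\E\sup_{t\in[0,1]}|X_t-X^n_t|\ge n^{-\eta}.
\]
\end{theorem}

\subsection{Below the critical exponent}

\begin{theorem}\label{T:super}
Let $H>1/2$, $d\ge3$, $0<\alpha<\alpha_*$ and $x_0=x_0^n=0$. There are a deterministic $b\in\C^\alpha$ and $t\in(0,1)$ such that $X^n_t$ does not converge in probability. For this $b$, equation \eqref{sde} has two different solutions with the same noise on a suitable probability space.
\end{theorem}

\begin{remark}
Theorems~\ref{T:info} and~\ref{T:degen} are worst-case statements, in which the drift depends on $n$. We do not determine the exact dependence of the critical rate on $\lambda$. We also do not know whether Theorems~\ref{T:degen} and~\ref{T:super} hold for $d=2$. For $H=1/2$ and the smaller class $\C^0\subset\B^0$, the rate $1/2-\eps$ of \cite{DGL} is better than the general rate in Theorem~\ref{T:crit}.
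\end{remark}

\section{Preliminaries}\label{S:prelim}

In Sections~\ref{S:prelim} and~\ref{S:upper} we assume (F) or (D) with $\alpha\ge\alpha_*$. We set
\[
\tau_j=2^{-j/H},\qquad\beta=1+(\alpha-1)H\in[1/2,1].
\]
Thus $\beta=1/2$ exactly when $\alpha=\alpha_*$. Moreover $1+\alpha H=H+\beta$ and $\|\nabla\Delta_jb\|_\infty\le N\tau_j^{\beta-1}$.

\subsection{The outline of the strategy}

\emph{Step 1 (quadrature).} The scheme is admissible, and it solves \eqref{sde} up to a residual $R$ with $[R]_p\le Nn^{-\gamma}$. To avoid losses, we sum all time scales exactly and stay at the time regularity $1/2$.

\emph{Step 2 (regularization).} Truncate $b$ at frequency $2^J$. The difference $Z$ of two approximate solutions then satisfies a linear equation $dZ=FZ\,dt+dR$, where $F$ is an average of $\nabla S_Jb$ along admissible processes. The noise needs time $\tau_j$ to travel the distance $2^{-j}$. So the $j$-th block contributes to $\int F$ like a Brownian motion multiplied by $\tau_j^{\beta-1/2}$. For $\alpha>\alpha_*$ these sizes are summable. For $\alpha=\alpha_*$ they are all of order one, but the blocks are almost orthogonal, and $\int F$ has size $\sqrt J$ rather than $J$.

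\emph{Step 3 (buckling).} At the critical exponent, errors therefore grow at most like $e^{NJt}$, while the truncation costs $2^{-J}$. For short times the second factor wins, and we iterate.

\subsection{Sewing lemmas}

Given an interval $[s,t]$ of length $h$, we write $h_k=2^{-k}h$. We denote by $\mathcal D_k$ its partition into intervals of length $h_k$, and by $I'$ and $I''$ the left and right halves of an interval $I$. The constants in this subsection depend only on $p\ge2$ and $d$.

The first lemma is the dyadic inequality underlying \cite{Le}; see also \cite{PUW}.

\begin{lemma}\label{L:sew}
Let $Q$ be bounded and progressively measurable, and let $\|\cdot\|$ be either $\|\cdot\|_p$ or $\|\cdot\|_{p|s}$. If $\|\E^u\int_u^vQ_r\,dr\|\le\omega(v-u)$ for $s\le u\le v\le t$, then
\begin{equation}\label{sew1}
\Big\|\int_s^tQ_r\,dr\Big\|\le N\sum_{k\ge0}2^{k/2}\omega(h_k).
\end{equation}
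In particular, if $\|\E^uQ_r\|\le\varrho(r-u)$ for $s\le u\le r\le t$, then
\begin{equation}\label{sew2}
\Big\|\int_s^tQ_r\,dr\Big\|\le Nh^{1/2}\int_0^h\varrho(\delta)\delta^{-1/2}\,d\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma_k=\sum_{[u,v]\in\mathcal D_k}\E^u\int_u^vQ_r\,dr$. Then $\Sigma_{k+1}-\Sigma_k$ is a sum of $2^k$ martingale differences of norm at most $2\omega(h_{k+1})$. Also $\int_s^tQ_r\,dr-\Sigma_k$ is a sum of $2^k$ martingale differences of size $O(2^{-k})$. The Burkholder and Minkowski inequalities give \eqref{sew1}. For \eqref{sew2}, take $\omega(h)=\int_0^h\varrho$ and use $\sum_{k:h_k\ge\delta}2^{k/2}\le N(h/\delta)^{1/2}$.
\end{proof}

Next we recall the John--Nirenberg inequality; see for instance \cite{LeJN}.

\begin{lemma}\label{L:JN}
Let $A$ be the integral of a bounded progressively measurable process. If $\|A_t-A_u\|_{1|u}\le\omega$ for all $u\in[s,t]$, then $\|A_t-A_s\|_{p|s}\le N\omega$.
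\end{lemma}

\begin{proof}
By discrete approximation the assumption extends to stopping times. So $\E[|A_{\sigma'}-A_\sigma|\,|\F_\sigma]\le2\omega$ for stopping times $s\le\sigma\le\sigma'\le t$. Given $\F_\sigma$, the process therefore moves a further distance $4\omega$ before time $t$ with probability at most $1/2$. Hence $\P(|A_t-A_s|\ge4k\omega\,|\F_s)\le2^{-k}$.
\end{proof}

The last lemma concerns linear equations. For a bounded progressively measurable $\R^{d\times d}$-valued process $F$, put $A_{s,t}=\int_s^tF_r\,dr$ and
\[
a(h)=\sup_{t-s\le h}\|A_{s,t}\|_{p|s},\quad
\cc(h)=\sup_s\big\|\E^s[A_{s+h,s+2h}\otimes A_{s,s+h}]\big\|_{L_\infty},\quad
\Theta=\int_0^1\frac{a(h)}{h^{3/2}}\,dh .
\]

\begin{lemma}\label{L:linear}
Suppose that $\Lambda\ge1$ and that
\begin{equation}\label{Lam}
a(h)\le\sqrt{\Lambda h},\qquad\sum_{k\ge1}2^k\cc(h_k)\le\Lambda h\qquad\text{for all }h\le1/\Lambda .
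\end{equation}
Let $Z$ and $R$ be adapted, with $\|Z_0\|_p+[R]_p<\infty$ and $Z_t=Z_0+\int_0^tF_rZ_r\,dr+R_t-R_0$. There is $c_0=c_0(p,d)\le1/4$ such that, for $h=t-s\le c_0/\Lambda$,
\begin{equation}\label{lin}
\|Z_t-Z_s\|_p\le2\sqrt{\Lambda h}\,\|Z_s\|_p+N(1+\Theta)[R]_p\,h^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\partial_t\Phi_{s,t}=F_t\Phi_{s,t}$ with $\Phi_{s,s}=\mathrm{Id}$. Put $\rho_{s,t}=\Phi_{s,t}-\mathrm{Id}-A_{s,t}$ and $e(h)=\sup_s\|\rho_{s,s+h}\|_{p|s}$. Since $F$ is bounded, $e(h)=O(h^2)$. The flow property gives $\rho_I=\rho_{I'}+\rho_{I''}+\Pi_I$, where $\Pi_I=(A_{I''}+\rho_{I''})(A_{I'}+\rho_{I'})$. Therefore
\[
\rho_{s,t}=\sum_{k\ge1}\sum_{I\in\mathcal D_{k-1}}\Pi_I .
\]
Let $I\in\mathcal D_{k-1}$ have left endpoint $u$. Conditioning at its midpoint, we get $\|\Pi_I\|_{p|u}\le(a+e)^2$ and $|\E^u\Pi_I|\le N\cc+(2a+e)e$, with all functions evaluated at $h_k$. We split $\Pi_I$ into its conditional mean and a martingale difference, and obtain
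\[
e(h)\le N_0\sum_{k\ge1}\Big(2^k\big(\cc+(a+e)e\big)(h_k)+2^{k/2}(a+e)^2(h_k)\Big),\qquad N_0=N_0(p,d)\ge1 .
\]
Set $N_1=16N_0$ and $c_0=N_1^{-2}$. Suppose that $\Lambda h\le c_0$ and that $e(h_k)\le N_1\Lambda h_k$ for all $k\ge1$. Then $(a+e)(h_k)\le2\sqrt{\Lambda h_k}$, and hence
\[
e(h)\le N_0\Lambda h\Big(1+6\sum_{k\ge1}2^{-k/2}\Big)\le N_1\Lambda h .
\]
By induction from small scales, this bound holds for all $h\le c_0/\Lambda$. For such $h$,
\[
\|\Phi_{s,s+h}-\mathrm{Id}\|_{p|s}\le w(h):=a(h)+N_1\Lambda h\le2\sqrt{\Lambda h}.
\]

\emph{Step 2.} Put $\Gamma_{s,t}=Z_t-\Phi_{s,t}Z_s$ and $g(h)=\sup_s\|\Gamma_{s,s+h}-(R_{s+h}-R_s)\|_p$. By Gronwall's lemma, $g(h)=O(h^{3/2})$. The identity $\Gamma_{s,t}=\Gamma_{u,t}+\Phi_{u,t}\Gamma_{s,u}$ gives
\[
g(2h)\le2g(h)+w(h)\big(g(h)+[R]_ph^{1/2}\big).
\]
We divide by $2h$ and iterate. Since $\prod_k(1+w(h_k))\le N$, this yields
\[
g(h)\le N[R]_p\,h\sum_{k\ge1}w(h_k)h_k^{-1/2}\le N[R]_p(\Theta h+\Lambda h^{3/2}).
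\]
Now \eqref{lin} follows from $Z_t-Z_s=(\Phi_{s,t}-\mathrm{Id})Z_s+\Gamma_{s,t}$.
\end{proof}

\subsection{Some useful estimates}

Let $G_h$ be the convolution with the centred Gaussian law of covariance $(2H)^{-1}h^{2H}\mathrm{Id}$. Then $\partial_hG_h=\frac12h^{2H-1}\Delta G_h$. The variable $B_r-\E^sB_r=\int_s^r(r-u)^{H-1/2}dW_u$ is independent of $\F_s$. So, for $\F_s$-measurable $\xi$ and $r>s$,
\begin{equation}\label{gauss}
\E^sf(B_r+\xi)=G_{r-s}f(\E^sB_r+\xi),\qquad\|\partial_r^k\E^sB_r\|_p\le N(r-s)^{H-k},\quad k=1,2 .
\end{equation}
The second bound follows by differentiating the kernel in the definition of $B$.

We call a bounded function $g$ a \emph{$j$-block} if its spectrum lies in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$ (in $\{|\xi|\le4\}$ if $j=0$). Bernstein's inequality and the heat kernel bound \cite[Lemmas 2.1 and 2.4]{BCD} imply
\begin{equation}\label{heat}
\|\nabla^kG_hg\|_\infty\le N2^{jk}(1+h/\tau_j)^{-3}\|g\|_\infty,\qquad h\in[0,1],\quad0\le k\le4 .
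\end{equation}
The function $f=b^n$ satisfies, for $h\in(0,1]$ and $1\le k\le4$,
\begin{equation}\label{bn}
\begin{gathered}
\|\nabla^kG_hf\|_\infty\le Nh^{(\alpha-k)H},\qquad\|G_hf\|_\infty\le Nh^{H-1},\\
\|f\|_\infty\le Nn^{1-H},\qquad|f(x)-f(y)|\le Nn^{-\alpha H}(1+n^H|x-y|).
\end{gathered}
\end{equation}
These bounds are elementary in setting (F). In setting (D) they follow by summing \eqref{heat} over the blocks and using $\alpha H\ge H-1/2$.

\begin{lemma}\label{L:freeze}
Let $X=B+\varphi$ be admissible and let $f$ be bounded and continuous. Let $s<r$ and $\delta_k=2^{-k}(r-s)$. Then
\[
|\E^sf(X_r)-G_{r-s}f(\E^sX_r)|\le\sum_{k\ge0}\|\nabla G_{\delta_{k+1}}f\|_\infty\,\E^s|\varphi_r-\E^{r-\delta_k}\varphi_r| .
\]
\end{lemma}

\begin{proof}
Put $\varphi^k=\E^{r-\delta_k}\varphi_r$. Then $\varphi^k\to\varphi_r$ in $L_2(\Omega)$, so the difference on the left equals
\[
\sum_{k\ge0}\E^s\big[f(B_r+\varphi^{k+1})-f(B_r+\varphi^k)\big].
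\]
In the $k$-th term, condition on $\F_{r-\delta_{k+1}}$ and use \eqref{gauss}. Then use $\E^s|\varphi^{k+1}-\varphi^k|\le\E^s|\varphi_r-\varphi^k|$.
\end{proof}

Since $\|\nabla G_\delta f\|_\infty\le N\delta^{-H}\|f\|_\infty$, the left-hand side is at most $N\|f\|_\infty(r-s)^{1/2}$. Any such bound in terms of $\|f\|_\infty$ is stable under pointwise limits in the unit ball of $\C^0$, and so it extends to all $f\in\C^0$. Take for $f$ the indicator of a null set and let $s\uparrow r$. We see that $X_r$ has a density for every $r>0$.

\begin{lemma}\label{L:block}
Let $X$ be $K$-admissible, let $g$ be a $j$-block, and let $h=t-s$. Then, with $N=N(p,d,H)$,
\begin{align}
|\E^sg(X_r)|&\le N\|g\|_\infty\big((1+(r-s)/\tau_j)^{-3}+K\tau_j^{1/2}\big),\qquad r\in[s,t],\label{B1}\\
\Big\|\int_s^tg(X_r)\,dr\Big\|_{p|s}&\le N\|g\|_\infty h^{1/2}\big((\tau_j\wedge h)^{1/2}+K(\tau_jh)^{1/2}\big).\label{B2}
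\end{align}
Only \eqref{adm} on subintervals of $[s,t]$ is used. If $\tau_j\ge1/n$, both bounds also hold with $X_{\kappa_n(r)}$ in place of $X_r$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:freeze} and \eqref{heat} give \eqref{B1}, because $\sum_k\delta_k^{H+1/2}(1+\delta_k/\tau_j)^{-3}\le N\tau_j^{H+1/2}$. Then \eqref{sew2} gives \eqref{B2}. For the last claim, \eqref{B1} is trivial if $r-s\le2\tau_j$, and otherwise $\kappa_n(r)-s\ge(r-s)/2$.
\end{proof}

Note that $\tau_jh\le\tau_j\wedge h$ and $1/2+\alpha H\ge H>0$. Summing \eqref{B2} over the blocks of $b$, we find that $\mathcal I(X)$ exists for every $K$-admissible $X$, and that
\begin{equation}\label{tail}
\Big[\mathcal I(X)-\int_0^\cdot S_Jb(X_r)\,dr\Big]_p\le N\tau_J^{1/2+\alpha H}.
\end{equation}
In setting (F), $S_Jb\to b$ boundedly and almost everywhere, and $X_r$ has a density. So $\mathcal I_t(X)=\int_0^tb(X_r)\,dr$. The \emph{residual} of an admissible process is
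\[
R^X_t=X_t-X_0-B_t-\mathcal I_t(X).
\]

\section{Upper bounds}\label{S:upper}

\subsection{Quadrature estimates}

We first show that the scheme is admissible, and then we bound its residual.

\begin{lemma}\label{L:apriori}
Let $X=B+\varphi$ be either the scheme $X^n$ or, in setting \textup{(F)}, any solution of \eqref{sde}. Then for all $p\ge2$
\[
\|\varphi_t-\E^s\varphi_t\|_{p|s}\le N(t-s)^{1+\alpha H}.
\]
In particular, $X$ is $K$-admissible with $K=K(d,H,\alpha,\|b\|)$.
\end{lemma}

\begin{proof}
Let $h=t-s$. We use that $\|\xi-\E^s\xi\|_{p|s}\le2\|\xi-\xi'\|_{p|s}$ for every $\F_s$-measurable $\xi'$. In setting (F) the drift is bounded, so $\|X_v-\E^sX_v\|_{p|s}\le Nh^H$ for $v\le t$. Hence $\|b(X_v)-b(\E^sX_v)\|_{p|s}\le Nh^{\alpha H}$, and the claim follows by integration.

In setting (D), let $K_T$ be the best constant in \eqref{adm} for $t-s\le T$, with $\|\cdot\|_{p|s}$ in place of $\|\cdot\|_{2|s}$. It is finite, because $b^n$ is bounded and $H\le1/2$. Let $h\le T$, and consider the blocks $j\le j(n)$; all of them satisfy $\tau_j\ge1/n$. If $\tau_j<h$, we apply \eqref{B2} to $\Delta_jb(X_{\kappa_n(r)})$. If $\tau_j\ge h$, we use
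\[
\|\Delta_jb(X_v)-\Delta_jb(\E^sX_v)\|_{p|s}\le N2^{j(1-\alpha)}h^H(1+K_Th^{1/2}),\qquad v\le t .
\]
Both sums over $j$ are geometric. They give, with $N$ independent of $K_T$,
\[
\|\varphi_t-\E^s\varphi_t\|_{p|s}\le Nh^{1+\alpha H}(1+K_Th^{1/2}).
\]
Thus $K_T\le N(1+K_TT^{1/2})$. So $K_T\le N$ for some $T>0$ independent of $n$, and the claim holds for $h\le T$. Applying \eqref{B2} to all blocks now gives $\|\varphi_t-\varphi_s\|_{p|s}\le N$ for $h\le T$. By additivity this holds for all $h\le1$, which covers the case $h>T$.
\end{proof}

\begin{lemma}\label{L:quad}
For all $p\ge2$ and $n\in\mathbb N$ we have $[R^{X^n}]_p\le Nn^{-\gamma}$.
\end{lemma}

\begin{proof}
Write $X=X^n=B+\varphi$, $f=b^n$, $\kappa=\kappa_n$, $\ell=1/n$ and $Q_r=f(X_r)-f(X_{\kappa(r)})$. By \eqref{tail}, it suffices to show that $[\int_0^\cdot Q_r\,dr]_p\le N\ell^\gamma$.

\emph{Step 1.} Put $\Psi^u(\rho)=G_{\rho-u}f(\E^uX_\rho)$. Lemmas~\ref{L:freeze} and~\ref{L:apriori}, together with \eqref{bn}, give
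\begin{equation}\label{q1}
|\E^uf(X_\rho)-\Psi^u(\rho)|\le N(\rho-u)^{\alpha H+\beta}.
\end{equation}
For $f\in\C^0$ we use here the extension explained after Lemma~\ref{L:freeze}. It follows that $|\E^uf(X_\rho)|\le N(\rho-u)^{H-1}$. Since $\partial_\rho\varphi_\rho=f(X_{\kappa(\rho)})$, we deduce from \eqref{gauss} and \eqref{bn} that, for $\rho-u\ge2\ell$,
\begin{equation}\label{q2}
|\partial_\rho\E^u\varphi_\rho|\le N(\rho-u)^{H-1},\qquad\|\partial_\rho\Psi^u(\rho)\|_p\le N(\rho-u)^{\alpha H-1}.
\end{equation}
The last two bounds in \eqref{bn} also give
\begin{equation}\label{q3}
\|f(X_r)-f(X_{r'})\|_p\le N\ell^{\alpha H}\qquad\text{for }|r-r'|\le\ell .
\end{equation}

\emph{Step 2.} We claim that, for $s+2\ell\le r'\le r\le r'+\ell$,
\begin{equation}\label{q4}
\big\|\E^s\big(f(X_r)-f(X_{r'})\big)-\big(\Psi^s(r)-\Psi^s(r')\big)\big\|_p\le N\ell^\gamma .
\end{equation}
Put $\delta_k=2^{-k}(r'-s)$ and $u_k=r'-\delta_k$, and choose $m$ with $\delta_m\in[2\ell,4\ell)$. For $\rho\in[r',r]$, \eqref{q1} and \eqref{gauss} yield
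\[
\E^sf(X_\rho)-\Psi^s(\rho)=\sum_{k<m}\E^sD_k(\rho)+O(\ell^{\alpha H+\beta}),\qquad D_k(\rho)=g_\rho(y_\rho+v_\rho)-g_\rho(y_\rho+w_\rho).
\]
Here $g_\rho=G_{\rho-u_{k+1}}f$, $y_\rho=\E^{u_{k+1}}B_\rho$, $v_\rho=\E^{u_{k+1}}\varphi_\rho$ and $w_\rho=\E^{u_k}\varphi_\rho$.

Fix $k<m$ and write $\delta=\delta_k$. The distances from $\rho$ and $\kappa(\rho)$ to $u_k$ and $u_{k+1}$ are all comparable to $\delta$. With a dot denoting $\partial_\rho$, we have in every $L_p(\Omega)$
\[
\|v-w\|_p\le N\delta^{1+\alpha H},\qquad\|\dot y\|_p+\|\dot w\|_p\le N\delta^{H-1},\qquad\|\dot v-\dot w\|_p\le N\delta^{\alpha H}.
\]
The first bound is Lemma~\ref{L:apriori}, and the second is \eqref{gauss} and \eqref{q2}. For the third, \eqref{q1} reduces the problem to $\Psi^{u_{k+1}}(\kappa(\rho))-\Psi^{u_k}(\kappa(\rho))$. In this difference the time parameters of $G$ differ by at most $\delta$, and the spatial arguments differ by $O(\delta^H)$ in $L_p(\Omega)$. So the first bound in \eqref{bn} applies. Now
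\[
\dot D_k=\big[\dot g(y+v)-\dot g(y+w)\big]+\big[\nabla g(y+v)-\nabla g(y+w)\big](\dot y+\dot w)+\nabla g(y+v)(\dot v-\dot w).
\]
By \eqref{bn}, the supremum norms of $\nabla\dot g$, $\nabla^2g$ and $\nabla g$ are at most $N\delta^{(\alpha-1)H-1}$, $N\delta^{(\alpha-2)H}$ and $N\delta^{(\alpha-1)H}$, respectively. Hence each of the three terms has norm at most $N\delta^{(2\alpha-1)H}$. The left-hand side of \eqref{q4} is therefore bounded by
\[
N\ell^{\alpha H+\beta}+N\ell\sum_{k<m}\delta_k^{(2\alpha-1)H}.
\]
The second term is $O(\ell^{\alpha H+\beta})$ if $\alpha<1/2$, $O(\ell\log(2/\ell))$ if $\alpha=1/2$, and $O(\ell)$ if $\alpha>1/2$. Since $\gamma\le\alpha H+\beta$, and $\gamma<1$ when $\alpha=1/2$, we obtain \eqref{q4}.

\emph{Step 3: the case $\alpha H\ne1/2$.} We use \eqref{q3} for $r-u\le3\ell$, and \eqref{q2} and \eqref{q4} otherwise. This gives
\[
\|\E^uQ_r\|_p\le N\ell^\gamma+N\ell(r-u+\ell)^{\alpha H-1}.
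\]
As $\ell\int_0^1(\delta+\ell)^{\alpha H-1}\delta^{-1/2}\,d\delta\le N\ell^\gamma$, the claim follows from \eqref{sew2}.

\emph{Step 4: the case $\alpha H=1/2$.} Now we are in setting (F), with $\gamma=1$ and $\beta>1/2$. Put $P_r=f(X_r)-f(X_{(r-\ell)_+})$. This term telescopes:
\[
\Big\|\int_s^tP_r\,dr\Big\|_p=\Big\|\int_{-\ell}^0\big(f(X_{(t+r)_+})-f(X_{(s+r)_+})\big)\,dr\Big\|_p\le N\ell(t-s)^{1/2}.
\]
It remains to treat $\tilde Q=Q-P/2$. Let $I=[t_i,t_i+\ell]$ be a grid cell with $t_i\ge u+3\ell$, and write $\Psi=\Psi^u$. By \eqref{q4}, up to an error $N\ell^2$ in $L_p(\Omega)$, the variable $\E^u\int_I\tilde Q_r\,dr$ equals
\[
\int_I\Big(\Psi(r)-\Psi(t_i)-\tfrac12\big(\Psi(r)-\Psi(r-\ell)\big)\Big)dr=\int_{t_i-\ell}^{t_i+\ell}q(\rho)\dot\Psi(\rho)\,d\rho .
\]
The kernel satisfies $|q|\le\ell$. Moreover $\int q=0$, because the left-hand side vanishes for affine $\Psi$. Decompose $\dot\Psi=\Psi_1+\Psi_2$, where $\Psi_2=\nabla G_{\rho-u}f(\E^uX_\rho)\,\partial_\rho\E^u\varphi_\rho$. Since $f$ is bounded, $|\Psi_2|\le N(\rho-u)^{\beta-1}$. The term $\Psi_1$ can be differentiated once more, and \eqref{gauss} and \eqref{bn} give $\|\dot\Psi_1\|_p\le N(\rho-u)^{-3/2}$. Hence
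\[
\Big\|\E^u\int_I\tilde Q_r\,dr\Big\|_p\le N\ell^3(t_i-u)^{-3/2}+N\ell^2(t_i-u)^{\beta-1}.
\]
We sum over all such cells in $[u,u+h]$. The rest of this interval has length at most $h\wedge5\ell$, and there we use \eqref{q3}. We get
\[
\Big\|\E^u\int_u^{u+h}\tilde Q_r\,dr\Big\|_p\le N\ell^{1/2}(h\wedge\ell)+N\ell h^\beta .
\]
By \eqref{sew1}, $[\int_0^\cdot\tilde Q_r\,dr]_p\le N\ell$.
\end{proof}

\subsection{A regularization lemma}

The following estimate is the key to the critical case. Adding the bounds \eqref{B2} would give $J$ in place of $\sqrt J$, which is not sufficient.

\begin{lemma}\label{L:orth}
Let $X$ and $Y$ be $K$-admissible, and let $J\ge2$. For $1\le j\le J$, let $f_j$ be a matrix-valued function with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ and $\|f_j\|_\infty\le\tau_j^{-1/2}$. Put
\[
F_r=\sum_{j=1}^J\int_0^1f_j\big(\vartheta X_r+(1-\vartheta)Y_r\big)\,d\vartheta .
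\]
Then for all $h\le1$, with $N=N(p,d,H,K)$,
\[
a(h)\le N(\sqrt{Jh}+Jh),\qquad\sum_{k\ge1}2^k\cc(h_k)\le N(Jh+J^2h^2).
\]
\end{lemma}

\begin{proof}
In Steps 1 and 2 we prove that
\begin{equation}\label{cov}
\cc(h)\le Nh(1+J^4h^{1/2}).
\end{equation}

\emph{Step 1.} Fix $s$, and put $u=s+h$ and $t=u+h$. Convex combinations of $K$-admissible processes are $K$-admissible. By bilinearity, it thus suffices to bound $\sum_{j,k}\E^s[V_jU_k]$, where
\[
V_j=\int_u^tf_j(Y_r)\,dr,\qquad U_k=\int_s^uf_k(X_v)\,dv .
\]
Here $X=B+\varphi$ and $Y=B+\psi$ are arbitrary $K$-admissible processes, and $f_j$ and $f_k$ stand for fixed matrix entries. Put $x_j=\tau_j/h$ and $\omega(x)=(x\wedge x^{-1})^{1/2}$. Lemma~\ref{L:block} gives
\begin{equation}\label{UV}
|\E^uV_j|\le N\big(h^{1/2}\omega(x_j)+h\big),\qquad\|U_k\|_{2|s}\le Nh^{1/2}(1\wedge x_k^{-1/2}).
\end{equation}
In particular $\|\sum_kU_k\|_{2|s}\le NJh^{1/2}$. So the indices $j$ with $x_j<J^{-2}$ contribute at most $N(h+J^2h^{3/2})$.

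For the other $j$, we replace $V_j$ by $\hat V_j=\int_u^tf_j(B_r+\E^s\psi_r)\,dr$. By \eqref{adm}, $\|V_j-\hat V_j\|_{2|s}\le Nhx_j^{-H-1/2}$. These errors add up to at most $NJ^3h$, so the replacement costs $NJ^4h^{3/2}$. By \eqref{heat}, $|\E^u\hat V_j|\le Nh^{1/2}\omega(x_j)$, and therefore
\begin{equation}\label{near}
|\E^s[\hat V_jU_k]|\le Nh\,\omega(x_j)(1\wedge x_k^{-1/2}).
\end{equation}
In Step 2 we show that, for a small constant $c_1\in(0,1)$,
\begin{equation}\label{far}
|\E^s[\hat V_jU_k]|\le Nh\,\omega(x_j)(x_k^{1/2}+h^{1/2})\qquad\text{if }x_k\le c_1(1\wedge x_j)^2 .
\end{equation}
We use \eqref{far} where it applies and \eqref{near} elsewhere. The sum over $k$ is then at most
\[
Nh\,\omega(x_j)\big(1+|\log x_j|+Jh^{1/2}\big).
\]
Summing over $j$ gives \eqref{cov}.

\emph{Step 2.} Fix $v\in[s,u]$ and $r\in[u,t]$. Put $g=G_{r-u}f_j$ and $\Xi=g(\E^uB_r+\E^s\psi_r)$. Then
\[
\E^s[f_j(B_r+\E^s\psi_r)f_k(X_v)]=\E^s[\Xi f_k(X_v)].
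\]
For $w\in[s,v)$ and $y\in\R^d$, let $\mathcal G_w(y)=\E^w[\Xi f_k(B_v+y)]$. We claim that
\begin{equation}\label{Gw}
\|\mathcal G_w\|_\infty+2^{-k}\|\nabla\mathcal G_w\|_\infty\le N\|g\|_\infty\|f_k\|_\infty\big(1+(v-w)/\tau_k\big)^{-3}.
\end{equation}
This is trivial if $v-w<\tau_k$, so assume that $v-w\ge\tau_k$. The pair $\eta_1=B_v-\E^wB_v$, $\eta_2=\E^uB_r-\E^wB_r$ is Gaussian and independent of $\F_w$. We can write $\eta_2=\mu\eta_1+\eta_3$, with $\eta_3$ independent of $\eta_1$ and
\[
\mu=\frac{2H}{(v-w)^{2H}}\int_w^v(v-z)^{H-1/2}(r-z)^{H-1/2}\,dz .
\]
If $H\le1/2$, then $0\le\mu\le1$. If $H>1/2$, then $0\le\mu\le N(h/(v-w))^{H-1/2}\le Nx_k^{1/2-H}$. Since $2^{j-k}=(x_k/x_j)^H$, in both cases
\[
\mu2^{j-k}\le Nx_k^{H\wedge1/2}x_j^{-H}\le Nc_1^{H\wedge1/2}\le1/8,
\]
provided $c_1$ is small. Hence, for all $y_1,y_2\in\R^d$, the functions
\[
z\mapsto g(y_1+\mu z)f_k(y_2+z)\qquad\text{and}\qquad z\mapsto g(y_1+\mu z)\nabla f_k(y_2+z)
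\]
are $k$-blocks. We integrate over $\eta_1$ with $\eta_3$ fixed and apply \eqref{heat}. This proves \eqref{Gw}.

Now we telescope as in Lemma~\ref{L:freeze}. With $w_i=v-2^{-i}(v-s)$,
\[
\E^s[\Xi f_k(X_v)]=\mathcal G_s(\E^s\varphi_v)+\sum_{i\ge0}\E^s\big[\mathcal G_{w_{i+1}}(\E^{w_{i+1}}\varphi_v)-\mathcal G_{w_{i+1}}(\E^{w_i}\varphi_v)\big].
\]
By \eqref{Gw}, \eqref{adm} and \eqref{heat}, this is bounded by
\[
N\tau_j^{-1/2}\big(1+(r-u)/\tau_j\big)^{-3}\,\Big(\tau_k^{-1/2}\big(1+(v-s)/\tau_k\big)^{-3}+1\Big).
\]
Integration in $r$ and $v$ gives \eqref{far}.

\emph{Step 3.} Let $\bar a(h)=h^{-1/2}\sup_s\|A_{s,s+h}\|_{2|s}$. Then $\bar a(0+)=0$, and expanding the square gives
\begin{equation}\label{rec}
\bar a(2h)^2\le\bar a(h)^2+N\cc(h)/h .
\end{equation}
We have $\cc(h)\le Nh^2/\tau_J$, since $|F|\le N\tau_J^{-1/2}$. For $h\le J^{-8}$ we also have $\cc(h)\le Nh$ by \eqref{cov}. There are at most $NJ$ dyadic scales between $\tau_J$ and $1$. Therefore
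\[
\sum_{k\ge1:\,h_k\le J^{-8}}\cc(h_k)/h_k\le NJ,\qquad\text{and}\qquad\bar a(h)\le N\sqrt J\quad\text{for }h\le J^{-8}.
\]
At the remaining scales, of which there are at most $N\log J$, we use the first bound in \eqref{UV}. It gives
\[
\cc(h)/h\le N(1+Jh^{1/2})\,\bar a(h).
\]
By \eqref{rec}, $\bar a(2h)\le\bar a(h)+N(1+Jh^{1/2})$. So $\bar a(h)\le N(\sqrt J+Jh^{1/2})$ for all $h\le1$, and Lemma~\ref{L:JN} yields the bound on $a$. Finally,
\[
\sum_{k\ge1:\,h_k>J^{-8}}\frac{\cc(h_k)}{h_k}\le N\sum_{k\ge1:\,h_k>J^{-8}}(1+Jh_k^{1/2})(\sqrt J+Jh_k^{1/2})\le N(J+J^2h).
\]
Since $2^k=h/h_k$, this proves the second bound.
\end{proof}

We can now compare two approximate solutions.

\begin{proposition}\label{P:stab}
Let $X$ and $Y$ be $K$-admissible, let $p\ge2$, and suppose that $z:=|X_0-Y_0|+[R^X]_p+[R^Y]_p<\infty$.
\begin{itemize}
\item[\textup{(i)}] If $\alpha>\alpha_*$, then $\|X-Y\|_{\mathscr C_p}\le Nz$.
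\item[\textup{(ii)}] If $\alpha=\alpha_*$ and \eqref{lambda} holds, then $\|X-Y\|_{\mathscr C_p}\le N(z+z^{\exp(-M\lambda)})$. Here $M=M(p,d,H,K,\|b\|)$, and $N$ may also depend on $\lambda$ and $j_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z=X-Y$. For every $J$, \eqref{tail} shows that $Z_t=Z_0+\int_0^tF_rZ_r\,dr+R_t$, where
\[
F_r=\int_0^1\nabla S_Jb\big(\vartheta X_r+(1-\vartheta)Y_r\big)\,d\vartheta,\qquad[R]_p\le z+N\tau_J^{1/2+\alpha H}.
\]
By \eqref{B2},
\begin{equation}\label{acrude}
a(h)\le N\sum_{j\le J}\tau_j^{\beta-1}h^{1/2}(\tau_j\wedge h)^{1/2}.
\end{equation}

(i) Here $\beta>1/2$, so $a(h)\le Nh^{\beta\wedge3/4}$ uniformly in $J$. Since $\cc\le a^2$, condition \eqref{Lam} holds with $\Lambda=N$, and $\Theta\le N$. We iterate \eqref{lin} over a bounded number of intervals and let $J\to\infty$.

(ii) We may assume that $\lambda\le1+\|b\|_{\B^\alpha}$. Now \eqref{acrude} gives $\Theta\le NJ^2$, and $[R]_p\le z+N2^{-J}$. The blocks $j\le j_0$ contribute to $F$ a term bounded by a constant $C_0=C_0(j_0,\|b\|)$. The other blocks, divided by $N\lambda$, satisfy the assumptions of Lemma~\ref{L:orth}. Hence, with $N$ independent of $\lambda$ and $j_0$,
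\[
a(h)\le\tilde a(h):=N\lambda(\sqrt{Jh}+Jh)+C_0h,\qquad
\sum_{k\ge1}2^k\cc(h_k)\le N\lambda^2(Jh+J^2h^2)+NC_0h\,\tilde a(h).
\]
So \eqref{Lam} holds with $\Lambda=M_1\lambda J$, provided $M_1=M_1(p,d,H,K,\|b\|)$ is large and $J\ge J_0$. From now on, $J_0$ and $N$ may depend on $\lambda$ and $j_0$.

By \eqref{lin}, $\|Z_t\|_p\le2\|Z_s\|_p+NJ^2(z+2^{-J})$ for $t-s\le c_0/\Lambda$. Put $M_2=M_1/c_0$, fix an integer $m\ge4M_2\lambda$, and let $y_i=z+\sup_{t\le i/m}\|Z_t\|_p$. Iterating the last bound, we get
\begin{equation}\label{yi}
y_{i+1}\le NJ^2\,2^{M_2\lambda J/m}(y_i+2^{-J})\qquad\text{for every }J\ge J_0 .
\end{equation}
If $y_i=0$, we let $J\to\infty$ and obtain $y_{i+1}=0$. This settles the case $z=0$. If $0<y_i\le2^{-J_0}$, we choose $J$ with $2^{-J}\le y_i<2^{1-J}$ and obtain $y_{i+1}\le Ny_i^{1-2M_2\lambda/m}$. Note that $y_0\le2z$ and $(1-2M_2\lambda/m)^m\ge e^{-4M_2\lambda}$. So there is $z_0>0$ such that
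\[
\sup_{t\le1}\|Z_t\|_p\le Nz^{\exp(-4M_2\lambda)}\qquad\text{for }0<z\le z_0 .
\]
To bound $[Z]_p$, take $J$ with $2^{-J}$ comparable to $z$. Use \eqref{lin} for $t-s\le c_0/\Lambda$, and the last display for larger $t-s$. This costs a factor of at most $NJ^2$, which is absorbed by taking $M=5M_2$. Finally, for $z>z_0$ we use \eqref{yi} and \eqref{lin} with $J=J_0$ and get the bound $N(z+1)\le Nz$.
\end{proof}

\subsection{Proof of Theorems~\ref{T:sub} and~\ref{T:crit}}

\begin{proof}
First take $x_0^n=x_0$. By Lemmas~\ref{L:apriori} and~\ref{L:quad} and Proposition~\ref{P:stab}, the sequence $(X^n)$ is Cauchy in $\mathscr C_p$ for every $p$. By Remark~\ref{R:sup}, its limit $X$ is continuous, and it is adapted to the completed filtration of $B$. It is $K$-admissible with the constant $K$ of Lemma~\ref{L:apriori}. Each $S_Jb$ is Lipschitz and \eqref{tail} is uniform, so $\mathcal I_t(X^n)\to\mathcal I_t(X)$. Hence $R^X=0$, and $X$ is a solution.

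Every solution is admissible, by definition in setting (D) and by Lemma~\ref{L:apriori} in setting (F), and it has zero residual. So Proposition~\ref{P:stab} with $z=0$ gives uniqueness. For general $x_0^n$, we apply the proposition to $X$ and $X^n$, for which $z\le|x_0-x_0^n|+Nn^{-\gamma}$. This gives both error bounds, because $\gamma=H$ when $\alpha=\alpha_*$.
\end{proof}

\section{Lower bounds}\label{S:lower}

\subsection{Proof of Theorem~\ref{T:info}}

\begin{proof}
Let $\mathcal G=\sigma(\zeta_1,\dots,\zeta_n,B^1_1)$. For an integer $j\ge1$ to be chosen, put $I=\int_0^1\exp(\mathrm i2^jB^1_r)\,dr$.

\emph{Step 1.} We find $j$ with $\tau_j\ge c/n$ and
\begin{equation}\label{condvar}
\E|I-\E[I|\mathcal G]|^2\ge c\,\tau_j .
\end{equation}
Write $\E(B^1_r-B^1_u)^2=c_H|r-u|^{2H}$. Then
\[
\E|I|^2=\int_0^1\!\!\int_0^1\exp\big(-4^jc_H|r-u|^{2H}/2\big)\,dr\,du\ge c\,\tau_j .
\]
Let $m_r$ and $v_r$ be the conditional mean and variance of $B^1_r$ given $\mathcal G$; the latter is deterministic. Put $D_{r,u}=\E(m_r-m_u)^2+v_r+v_u$. Then $D_{r,u}\ge c_H|r-u|^{2H}/2$ and $D_{r,u}\ge v_r$. Averaging these two bounds, we get
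\begin{equation}\label{proj}
\E|\E[I|\mathcal G]|^2=\int_0^1\!\!\int_0^1e^{-4^jD_{r,u}/2}\,dr\,du\le N\tau_j\int_0^1e^{-4^jv_r/4}\,dr .
\end{equation}

Let $M\ge2$ be an integer, let $r_0\in[0,1/M]$, and put $r_k=r_0+k/M$ for $1\le k<M$. We use the spectral representation of $B^1$, and then Parseval's identity on $[2\pi M,4\pi M]$. For real $a_k$ this gives
\[
\E\Big|\sum_ka_k(B^1_{r_k}-B^1_{r_0})\Big|^2=c\int_\R\Big|\sum_ka_k(e^{\mathrm ikx/M}-1)\Big|^2\frac{dx}{|x|^{1+2H}}\ge\sigma^2\sum_ka_k^2,\qquad\sigma^2=cM^{-2H}.
\]
Conditioning on $\mathcal G$ and $B^1_{r_0}$ subtracts from the covariance matrix of these increments a matrix of rank at most $n+2$. For any set $S$ of indices, taking the trace of the corresponding submatrix therefore gives
\[
\sum_{k\in S}v_{r_k}\ge\sigma^2(|S|-n-2).
\]
So at most $2(n+2)$ indices satisfy $v_{r_k}\le\sigma^2/2$. Integrating over $r_0$, we see that $\{r:v_r\le\sigma^2/2\}$ has measure at most $7n/M$. The last integral in \eqref{proj} is thus at most $7n/M+\exp(-c4^jM^{-2H})$. Take $M=Ln$, and let $j$ be minimal with $2^j\ge LM^H$. If $L$ is a sufficiently large constant, \eqref{condvar} follows.

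\emph{Step 2.} Let $b(x)=\eps2^{-j\alpha}\cos(2^jx^1+\phi)e_1$, with a small constant $\eps>0$, so that $\|b\|\le1$. By \eqref{condvar}, for one of the phases $\phi\in\{0,-\pi/2\}$ the variable $\int_0^1b^1(B_r)\,dr$ is at $L_2$-distance at least $c\eps\tau_j^{1/2+\alpha H}$ from every $\mathcal G$-measurable variable.

The solution $X$ is admissible with a constant independent of $j$ and $\eps$. Put $Z=X-B$ and $F_r=\int_0^1\nabla b(B_r+\vartheta Z_r)\,d\vartheta$. By \eqref{B2} with $p=2$, and since $\beta>1/2$,
\[
[Z]_2\le N\eps\tau_j^{1/2+\alpha H},\qquad\Theta\le N\eps(1+j)\tau_j^{\beta-1/2}\le N\eps .
\]
We telescope the dyadic Riemann sums of $\int_0^1F_rZ_r\,dr$ and use $Z_0=0$. This gives
\[
\Big\|Z_1-\int_0^1b(B_r)\,dr\Big\|_2=\Big\|\int_0^1F_rZ_r\,dr\Big\|_2\le[Z]_2\sum_{k\ge1}2^{k/2}a(2^{-k})\le N\eps^2\tau_j^{1/2+\alpha H}.
\]
Since $B^1_1$ is $\mathcal G$-measurable, the distance of $X^1_1$ from every $\mathcal G$-measurable variable is at least $(c\eps-N\eps^2)\tau_j^{1/2+\alpha H}$. It remains to fix $\eps$ small.
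\end{proof}

\subsection{Proof of Theorem~\ref{T:degen}}

\begin{proof}
We construct two drifts whose Euler schemes coincide, and whose solutions separate, on an event that is not too unlikely. Let $\alpha=\alpha_*$ and $m=\lfloor\eps\log_2n\rfloor$, where $\eps>0$ is small. In this proof $N$ and $c$ depend only on $d$ and $H$, and $n$ is large.

\emph{Step 1: the drifts.} Fix a smooth $\psi\colon\R\to[0,1]$ that is supported in $(1/8,7/8)$ and equals $1$ on $[1/4,3/4]$. Let $l_k$ be uniform on $\{1,2\}$ and $\phi_{k,j}$ uniform on $[0,2\pi]$, all independent of each other and of $B$. With $\rho=n^{-2}$ and $L\ge1$, put
\begin{align*}
b(x)&=L\sum_{k=1}^{m-1}\psi(\sqrt m\,x^3-k)\sum_{j=m+1}^{2m}2^{-j\alpha}\cos(2^jx^{l_k}+\phi_{k,j})\,e_{3-l_k},\\
\tilde b(x)&=b(x)+\rho\,\psi\big((\sqrt m\,x^3-1/2)/\rho\big)\,e_1 .
\end{align*}
Both drifts are smooth and have $\C^\alpha$ norm at most $NL$. Let $X,\tilde X$ be the solutions and $X^n,\tilde X^n$ the schemes, and put $Z=\tilde X-X$. The third coordinate of all four processes is $B^3$.

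\emph{Step 2: the clock.} For $\delta\in(0,1]$ and $g$ in the Cameron--Martin space, the small ball estimate and the Gaussian shift inequality (see \cite{LS}) give
\[
\P\Big(\sup_{t\le1}|B^3_t-g_t|\le\delta\Big)\ge\exp\big(-\|g\|_{CM}^2/2-N\delta^{-1/H}\big).
\]
Linear functions belong to this space, and $H>1/2$. So the event $\{\sup_t|\sqrt m\,B^3_t-mt|\le1/8\}$ has probability at least $e^{-Nm}$. We remove from it two events of probability at most $N/n$ each. The first is that $\sqrt m\,B^3_{i/n}\in[1/2,1/2+\rho]$ for some $i\le n$. The second is that the $1/2$-H\"older constant of $B^3$ exceeds $n$. For small $\eps$, the remaining event $\Omega_1\in\sigma(B^3)$ still has probability at least $e^{-Nm}$.

On $\Omega_1$ we have $X^n=\tilde X^n$. The weight $w_k(r)=\psi(\sqrt m\,B^3_r-k)$ vanishes outside $[k/m,(k+1)/m]$ and equals $1$ on an interval of length $1/(4m)$. The term $\tilde b-b$ acts only before time $1/m$. It is equal to $\rho e_1$ on a slab of width $\rho/(2\sqrt m)$, which $B^3$ crosses. By the H\"older bound, the crossing takes time at least $n^{-7}$. Hence $|Z_{1/m}|\ge n^{-9}$ on $\Omega_1$.

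\emph{Step 3: good stages.} Condition on a path of $B^3$ in $\Omega_1$. For $l=1,2$ put
\[
I^l_{k,j}=\int_0^1w_k(r)\exp(\mathrm i2^jB^l_r)\,dr,\qquad Y^l_k=\sum_{j=m+1}^{2m}\tau_j^{-1}|I^l_{k,j}|^2 .
\]
The computation of $\E|I|^2$ in the previous proof gives $\E|I^l_{k,j}|^2\ge c\tau_j/m$. By \eqref{gauss} and \eqref{sew2}, $\|I^l_{k,j}\|_4^2\le N\tau_j/m$. So $\E Y^l_k\ge c$ and $\|Y^l_k\|_2\le N$. Call $k$ \emph{good} if $Y^1_k\wedge Y^2_k\ge c$. By the Paley--Zygmund inequality and the independence of $B^1$ and $B^2$, each $k$ is good with probability at least $c$. Therefore, with probability at least $c$, there are at least $cm$ good indices.

\emph{Step 4: amplification.} Condition on such a path $B$, and on the coefficients with index less than $k$. Let $z=Z_{k/m}$ and $|z|_\infty=|z^1|\vee|z^2|$, and suppose that $|z|_\infty\le4^{-m}$. With probability at least $1/2$, the index $l=l_k$ satisfies $|z^l|=|z|_\infty$; condition on such a value of $l_k$.

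During $[k/m,(k+1)/m]$ the $l$-th coordinates of $X-B$ and $\tilde X-B$ are constant. So $|Z|_\infty$ does not decrease over this interval. The coordinate $Z^{3-l}$ changes by $\sum_ja_j\cos\phi_j'$, where the $\phi'_j$ are independent and uniform and
\[
a_j=L2^{-j\alpha}\,\big|\exp(\mathrm i2^jz^l)-1\big|\,|I^l_{k,j}| .
\]
Since $2^j|z^l|\le1$ and $4^{j(1-\alpha)}=\tau_j^{-1}$, we have $\sum_ja_j^2\ge cL^2|z|_\infty^2Y^l_k$. If $k$ is good, then symmetry and the Paley--Zygmund inequality give $|Z_{(k+1)/m}|_\infty\ge cL|z|_\infty$ with probability at least $c$.

Hence, with conditional probability at least $c^m$ given $B$, either $|Z_{k/m}|>4^{-m}$ for some $k$, or $|Z_1|\ge(cL)^{cm}n^{-9}$. The last quantity is at least $1$ if $L=L(\eps)$ is large. Altogether,
\[
\P\Big(\sup_t|Z_t|\ge4^{-m},\ X^n=\tilde X^n\Big)\ge e^{-Nm}.
\]
By Fubini's theorem this also holds for some fixed choice of the coefficients. For that choice,
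\[
\E\sup_t|X_t-X^n_t|+\E\sup_t|\tilde X_t-\tilde X^n_t|\ge4^{-m}e^{-Nm}\ge n^{-N\eps}.
\]
Taking $\eps$ small in terms of $\eta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:super}}

\begin{proof}
Since $\nu:=\alpha+1/(2H)<1$, we can fix $q>1$ and $\eta>0$ with $q\nu<1-\eta$. Next we fix $\eps>0$ sufficiently small in terms of $H,\alpha,q,\eta$, and then a large integer $k_0$. The constants $N$ and $c$ do not depend on $k_0$. Put
\[
\xi_k=2^{q^k},\qquad t_k=\xi_k^{-\eps},\qquad\mathbb A_k=\{y\in\R^2:\ t_{k+1}^{H-\eps}<|y|<t_k^{H+\eps}\}.
\]

\emph{Step 1: the drift.} Let $i_k\in\{1,2,3\}$ be congruent to $k$ modulo $3$. Let $\pi_k\colon\R^d\to\R^2$ be the projection onto the other two of the first three coordinates. Fix a smooth $\psi\ge0$ on $\R^2$, supported in the unit ball, with $\sum_{m\in\mathbb Z^2}\psi(\cdot-m)=1$. Let $\mathcal M_k$ be the set of $m$ for which $\psi(\xi_k\cdot-m)$ is supported in $\mathbb A_k$. Take variables $\zeta_{k,m}$ that are uniform on $[-1,1]$ and independent of each other and of $(\F_t)$. Define
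\[
b(x)=\sum_{k\ge k_0}g_k(\pi_kx)\,e_{i_k},\qquad g_k(y)=\xi_k^{-\alpha}\sum_{m\in\mathcal M_k}\zeta_{k,m}\psi(\xi_ky-m).
\]
We have $\|g_k\|_\infty\le\xi_k^{-\alpha}$ and $\|\nabla g_k\|_\infty\le N\xi_k^{1-\alpha}$, and the sequence $\xi_k$ is lacunary. So $b\in\C^\alpha$, and $|b|\le1$ for large $k_0$.

\emph{Step 2: the clock.} Let $\Omega_0$ be the event that, for all $0\le s<t\le t_{k_0}$ and all $k$,
\[
|B_t-B_s|\le\tfrac12(t-s)^{H-\eps},\qquad|\pi_kB_t|\ge2t^{H+\eps}.
\]
We claim that $\P(\Omega_0)\to1$ as $k_0\to\infty$. For the first condition this is H\"older continuity. For the second, fix $H'\in(1/2,H)$ and let $\rho\in(0,1)$. Outside an event of probability $N\rho$, a fractional Brownian motion oscillates by at most $\rho$ on all subintervals of $[1,2]$ of length $\rho^{1/H'}$. A union bound then gives $\P(\inf_{[1,2]}|\pi_kB|\le\rho)\le N\rho^{2-1/H'}$. The claim follows by scaling and the Borel--Cantelli lemma on dyadic intervals.

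On $\Omega_0$, every scheme satisfies $t^{H+\eps}\le|\pi_kX^n_t|\le t^{H-\eps}$ for $t\le t_{k_0}$. So, up to time $t_{k_0}$, the field $g_k$ acts only at times in $(t_{k+1},t_k)$. It does not move the coordinates on which it depends.

Define $z^n_k=0$ for all $k$ with $t_k\le1/n$, and for the other $k\ge k_0$ put
\begin{gather*}
z^n_k=z^n_{k+1}+e_{i_k}\xi_k^{-\alpha}\sum_{m\in\mathcal M_k}\zeta_{k,m}\mu^n_{k,m},\\
\mu^n_{k,m}=\int_0^1\mathbf 1_{(t_{k+1},t_k)}(\kappa_n(r))\,\psi\big(\xi_k\pi_k(B_{\kappa_n(r)}+z^n_{k+1})-m\big)\,dr .
\end{gather*}
If $t_k\le1/n$, then $\mu^n_k=0$ and the recursion still holds. By induction, on $\Omega_0$ the vector $z^n_k$ is the value of $X^n-B$ at the first grid point not smaller than $t_k$. Note that $z^n_{k+1}$ is measurable with respect to $\F_{t_{k+1}}$ and the coefficients $\zeta_{l,m}$ with $l>k$.

\emph{Step 3: one stage.} Let $n$ be large, let $k_1>k_0$ be the smallest index with $t_{k_1}\le1/n$, and let $n'\ge n\vee\xi_{k_1}^2$. For $k_0\le k\le k_1$ put
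\[
E_k=\big\{|(z^n_k-z^{n'}_k)\cdot e_{i_k}|\ge\xi_{k-1}^{\eta-1}\big\},
\]
and let $E_{k_1+1}$ be the whole space. We prove that
\begin{equation}\label{stage}
\P(\Omega_0\cap E_{k+1}\setminus E_k)\le N\xi_k^{-c},\qquad k_0\le k\le k_1 .
\end{equation}

Let $s_k=\sqrt{t_kt_{k+1}}$. On $\Omega_0$, for $t\in[s_k,2s_k]$, the ball of radius $2/\xi_k$ around $\pi_kX^{n'}_t$ lies in $\mathbb A_k$. Hence $\sum_m\mu^{n'}_{k,m}\ge s_k/2\ge\xi_k^{-q\eps}$. By the H\"older bound, at most $N\xi_k^{1/(H-\eps)}$ of the $\mu^{n'}_{k,m}$ are nonzero. The Cauchy--Schwarz inequality gives
\begin{equation}\label{mass}
\sum_m(\mu^{n'}_{k,m})^2\ge L_k:=c\,\xi_k^{-2q\eps-1/(H-\eps)}\qquad\text{on }\Omega_0 .
\end{equation}

Next we bound the overlap $O_k=\sum_m\mu^n_{k,m}\mu^{n'}_{k,m}$. It vanishes for $k=k_1$, so let $k<k_1$. Put $D=\pi_k(z^n_{k+1}-z^{n'}_{k+1})$. Since $i_{k+1}\ne i_k$, we have $|D|\ge\xi_k^{\eta-1}$ on $E_{k+1}$. Moreover
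\[
O_k\le\iint\mathbf 1\big\{|\pi_k(B_{\kappa_n(r)}-B_{\kappa_{n'}(u)})+D|\le2/\xi_k\big\}\,dr\,du,
\]
where both grid times range over $(t_{k+1},t_k)$. Let $h=\xi_k^{-(1-\eta/2)/H}$, so that $1/n'\le h/2$. If the two grid times differ by at most $h$, the indicator vanishes on $\Omega_0\cap E_{k+1}$, because $h^{H-\eps}\le\xi_k^{\eta-1}$. Otherwise we condition on the coefficients and on the filtration at the earlier time. This determines $D$, and \eqref{gauss} bounds the conditional probability by $N\xi_k^{-2}|\kappa_n(r)-\kappa_{n'}(u)|^{-2H}$. Integrating first in $u$, and using $2H>1$, we get
\[
\E[O_k\mathbf 1_{\Omega_0\cap E_{k+1}}]\le N\xi_k^{-2}h^{1-2H}=N\xi_k^{-1/H-\eta\alpha_*}.
\]
For small $\eps$ this is at most $N\xi_k^{-c}L_k$. By Markov's inequality and \eqref{mass}, on $\Omega_0\cap E_{k+1}$ and outside an event of probability $N\xi_k^{-c}$,
\[
\sum_m(\mu^n_{k,m}-\mu^{n'}_{k,m})^2\ge L_k/2 .
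\]

Finally we condition on $B$ and on the coefficients with index greater than $k$. By the cube slicing inequality \cite{Ball}, for deterministic $a_m$ the sum $\sum_ma_m\zeta_{k,m}$ has a density bounded by $N(\sum_ma_m^2)^{-1/2}$. So, when the last display holds, the conditional probability that $E_k$ fails is at most
\[
N\xi_{k-1}^{\eta-1}\,\xi_k^\alpha\,L_k^{-1/2}\le N\xi_k^{\nu-(1-\eta)/q+O(\eps)}\le N\xi_k^{-c}.
\]
This proves \eqref{stage}.

\emph{Step 4: conclusion.} We sum \eqref{stage} over $k$ and fix $k_0$ so large that $\P(\Omega_0\cap E_{k_0})\ge1/2$ for all such $n$ and $n'$. With $t=t_{k_0}$ we obtain
\[
\P\big(|X^n_t-X^{n'}_t|\ge\xi_{k_0-1}^{\eta-1}-2/n\big)\ge1/2 .
\]
Suppose that $(X^n_t)$ converged in probability for almost every value of the coefficients. By dominated convergence, the probability above would then tend to $0$, a contradiction. So for some deterministic $b\in\C^\alpha$ the sequence $(X^n_t)$ is not Cauchy in probability.

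The last assertion follows from the argument of Gy\"ongy and Krylov \cite{GyK}. For this $b$, there are $\delta>0$ and $n_i,n_i'\to\infty$ with $\P(|X^{n_i}_t-X^{n_i'}_t|\ge\delta)\ge\delta$. The laws of $(X^{n_i},X^{n_i'},W,B)$ are tight, because $b$ is bounded. In any weak limit, the increments of $W$ are still independent of the joint past. Since $b$ is continuous, the first two components of the limit solve \eqref{sde}. They differ at time $t$ with probability at least $\delta$.
\end{proof}

\end{document}
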